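\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Gap-Hamming Lower Bounds for Smooth Functions\\ via a Conditional Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gap-Hamming lower bound says that $o(n)$ bits of communication reveal
essentially nothing about the inner product of two random $n$-dimensional
vectors. We show that this is an instance of a general law about smooth
functions. Let $F$ be a function of two Gaussian inputs that has variance
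$\sigma^2$, mean zero given either input, and a Hessian of operator norm at
most $1$. After any $C$-bit protocol, with any number of rounds, $F$ is within
$L^2$-distance $O(\sqrt C+1)$ of a Gaussian of variance $\sigma^2$ that is
\emph{independent of the transcript}. Estimating $F$ therefore takes
$\Omega(\sigma^2)$ bits.

The theorem holds for $k$ players, with each player charged only for the bits
on its own link. It gives the tight bound $\Theta(kn^2)$ for every smooth
non-affine spectral statistic of a sum of $k$ random $n\times n$ matrices. We
also prove a version for arbitrary functions on the Boolean cube.
\end{abstract}

\section{Introduction}

\subsection{The Gap-Hamming problem and its nonlinear relatives}

In the Gap-Hamming problem, Alice and Bob hold vectors $x,y\in\{-1,1\}^n$ with
$|\ip xy|\ge\sqrt n$, and must find the sign of $\ip xy$. Indyk and
Woodruff~\cite{IW} introduced it to prove space lower bounds for counting
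distinct elements in a stream, and proved a linear bound for one-way
protocols. Brody, Chakrabarti, Regev, Vidick and de Wolf~\cite{BCRVW} used
concentration of measure to show that an $r$-round protocol needs a message of
$\Omega(n/(r^2\log r))$ bits. The dependence on the number of rounds was then
removed.

\begin{theorem}\cite{CR,Vidick,Sherstov}\label{thm:old}
Every bounded-error protocol for Gap-Hamming communicates $\Omega(n)$ bits.
\end{theorem}

For random inputs, $\sqrt n$ is the standard deviation of $\ip xy$, so
Theorem~\ref{thm:old} is a statement about estimating one statistic to within
its natural fluctuations. The same task makes sense for any statistic.
\begin{quote}
Alice and Bob receive independent random inputs $X$ and $Y$. How much must they
communicate to estimate $F(X,Y)$ to within a small fraction of its standard
deviation?
\end{quote}
The known proofs of Theorem~\ref{thm:old} use the fact that the inner product
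is bilinear, or that it is a sum over independent coordinates. Many statistics
have neither property. An example is $\tr\,h(X+Y)$ for random matrices $X,Y$
and a function $h$ such as the logarithm. One can sometimes embed a Gap-Hamming
instance into such a problem. However, an embedding has to be designed for each
statistic, and it proves hardness only on the inputs that it produces. We look
instead for a property of $F$ that can be checked directly and that implies
the lower bound.

\subsection{Our results}

A bound on the second derivative turns out to be such a property.

\begin{theorem}\label{thm:informal}
Let $X,Y$ be independent standard Gaussian vectors. Suppose that $F=F(X,Y)$ has
variance $\sigma^2$, that $\E[F\mid X]=\E[F\mid Y]=0$, and that its Hessian has
operator norm at most $1$ everywhere. For every protocol that communicates $C$
bits, there is a standard Gaussian variable $Z$, independent of the transcript,
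such that
\[
\|F-\sigma Z\|_2\le 10\sqrt C+2 .
\]
\end{theorem}

The bound involves neither the dimension nor the number of rounds. The
condition on the means removes the part of $F$ that the players can evaluate
separately, and can always be arranged by subtracting that part. For
$F=\ip XY$ we have $\sigma^2=n$, and we recover the Gaussian form of
Theorem~\ref{thm:old}.

Since the theorem controls the whole conditional distribution of $F$, it
applies to thresholds at any quantile and to two-sided tests, as well as to
estimation. For $C=0$ it says that a function whose Hessian is small compared
with its standard deviation is nearly Gaussian. This is a form of Chatterjee's
second-order Poincar\'e inequality~\cite{Chatterjee}. Thus the ratio that
governs the rate in that central limit theorem also governs communication:
\emph{a Gaussian approximation with relative error $\eta$, obtained from a
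uniform Hessian bound, survives $\Omega(1/\eta^2)$ bits of communication.}

Our main result, Theorem~\ref{thm:main}, concerns $k$ players who talk to a
coordinator. There $C$ is replaced by $\sum_jL_j^2C_j$, where $C_j$ is the
communication on the link of player $j$, and $L_j$ bounds the mixed second
derivative between that player's input and all the others.

The proof has two parts. The first is an inequality for inner products that
assumes no structure on the coordinates. If Alice and Bob hold \emph{any} two
independent sub-Gaussian vectors, then $C$ bits explain only $O(C)$ of the
variance of their inner product, even to someone who also knows Bob's input
(Lemma~\ref{lem:ip}).

The second part writes a smooth function as an integral of such inner products.
Reveal the inputs gradually along a Brownian motion. At each moment, the change
in the conditional mean of $F$ is the inner product of fresh noise with the
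expected gradient of $F$. The gradient in Alice's variables may be a
complicated function of Bob's input. But it is a Lipschitz function, so
concentration of measure makes it sub-Gaussian, and that is all the first part
needs. Conditioning on the transcript adds a drift to the Brownian motion, and
the first part shows that this drift barely moves $F$. What remains is a
martingale of nearly deterministic variance, which is nearly Gaussian.

\paragraph{Related work.}
The closest results are those of Hadar, Liu, Polyanskiy and
Shayevitz~\cite{HLPS} and of Girish, Sinha, Tal and Wu~\cite{GSTW}. Both show
that $C$ bits have only an $O(\sqrt C)$ effect on the inner product of two
vectors with independent binary or Gaussian coordinates, in the language of
Fisher information and of Fourier growth respectively. We borrow an idea
from~\cite{GSTW}: they follow the players' centers of mass as martingales, and
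insert real-valued messages to keep the conditional covariances bounded. We use
noisy messages and a summation by parts to carry this out for arbitrary
sub-Gaussian vectors. Rao and Yehudayoff~\cite{RY} prove anti-concentration of
the inner product on large rectangles. Sawettamalya and Yu~\cite{SY} treat sums
of independent copies of an arbitrary Boolean function.

Mixed Hessians appear in communication complexity in the work of
Abelson~\cite{Abelson}; see also~\cite{BDHLM}. There the \emph{rank} of the
mixed Hessian bounds the number of smooth or algebraic messages needed for exact
computation. Theorem~\ref{thm:informal} can be viewed as a counterpart for
approximate computation with arbitrary bits. The Brownian part of our proof
uses F\"ollmer's drift~\cite{Follmer,Lehec}, and the comparison of a martingale
with a Gaussian follows the method of Eldan, Mikulincer and Zhai~\cite{EMZ}.

\paragraph{Remark.}
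The broadest explanation one could hope for of Theorem~\ref{thm:old} would be a
version of the randomized lifting theorem~\cite{GPW} with a constant-size gadget
and only constant-factor loss. We do not prove this. Our criterion is
sufficient but not necessary for hardness, and we derive nothing for set
disjointness or for the number-on-forehead model. For the two-party inner
product of standard Gaussian vectors, the resulting lower bound was already
known.

\subsection{Applications to distributed estimation and streaming}

A basic distributed task is to evaluate a function of the sum of $k$ vectors
held at different sites. Suppose that $X_1,\dots,X_k$ are independent standard
Gaussian vectors in $\R^d$, with $k\ge2$, and put $S=(X_1+\dots+X_k)/\sqrt k$.
For $\Phi:\R^d\to\R$, let
\[
v(\Phi)=\min_{\ell\text{ affine}}\E\big(\Phi(S)-\ell(S)\big)^2
\]
be its \emph{nonlinear variance}.

\begin{corollary}\label{cor:sum}
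There are universal constants $c,K>0$ with the following property. Suppose that
$\nabla\Phi$ is $1$-Lipschitz and $v=v(\Phi)>0$. Every protocol that estimates
$\Phi(S)$ to within $\sqrt v/20$, with probability at least $2/3$, has expected
total communication at least
\[
k\Big(cv-K\log\big(2+\Var\,\Phi(S)/v\big)\Big).
\]
Conversely, $O\big(kd\log(2+\E|\nabla\Phi(S)|^2/v)\big)$ bits suffice.
\end{corollary}

For example, let $\Phi(S)=\sum_ih(S_i)$, where $h$ is any fixed non-affine
function with $|h''|\le1$. Then $v=\Theta(d)$, and the complexity is
$\Theta(kd)$ for large $d$. Worst-case bounds of the form $k/\varepsilon^2$ are
known for distinct elements, frequency moments and related sums, through
specially constructed distributions~\cite{WZ,EKMWZ}. Corollary~\ref{cor:sum}
does not require $\Phi$ to be a sum over coordinates, as the next result shows.

\begin{corollary}\label{cor:spectral}
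Let $h:\R\to\R$ be smooth, with $h,h',h''$ bounded, and not affine on $[-2,2]$.
Give $k\ge2$ players independent $n\times n$ matrices $A_j$ from the Gaussian
orthogonal ensemble, with off-diagonal variance $1/n$, and put
$A=(A_1+\dots+A_k)/\sqrt k$. There is a constant $c_h>0$ such that, for all
$n\ge n_0(h)$, estimating $\tr\,h(A)$ to within $c_h$ with probability $2/3$ has
communication complexity $\Theta_h(kn^2)$.
\end{corollary}

With probability $1-o(1)$ the spectrum of $A$ lies in $[-5/2,5/2]$, so only the
values of $h$ on that interval matter. The corollary therefore covers the
log-determinant of $3I+A$, the trace of its inverse, and the trace of any power
other than $0$ and $1$. It also covers odd functions $h$. For these the
statistic is uncorrelated with every bilinear form in the inputs.

A streaming algorithm with $p$ passes and $s$ bits of memory yields a two-party
protocol with $O(ps)$ bits. Rounding the matrix entries to $O(\log n)$ bits
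changes these statistics by $o(1)$. So estimating any of them to a small
additive constant, for a matrix presented as a stream of updates, takes
$\Omega(n^2/p)$ bits, even on random well-conditioned matrices. For comparison,
Yang~\cite{Yang} proves an $n^{2-o(1)}$ bound for one pass, in the worst case,
for the much coarser task of approximating non-even Schatten norms to constant
relative error.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the model and lists the probabilistic facts that
we use. Section~\ref{sec:main} proves the main theorem and its corollaries.
Section~\ref{sec:cube} gives a version on the Boolean cube, which avoids
Brownian motion at the price of a logarithm.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the
operator norm of a matrix, and $\|\xi\|_2=(\E\xi^2)^{1/2}$ for a random variable.
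Mutual information $I(\cdot\,;\cdot)$ is measured in nats. If
$x=(x_1,\dots,x_k)$, then $x_{-j}$ consists of all blocks except $x_j$, and
$\nabla_j$ is the gradient in $x_j$.

\subsection{Problem definition}

There are $k\ge2$ players with independent inputs $X_1,\dots,X_k$, and a
coordinator who has no input and produces the output. Each player has a link to
the coordinator. The conversation on a link is a two-party protocol: the public
coins and the bits already sent on that link determine who speaks next and when
the conversation ends. The coordinator chooses which link to advance, using
everything it has seen. Two-party and blackboard protocols are special cases,
in which every link carries the whole conversation.

The \emph{transcript} $\Pi$ consists of all messages and all coins. We write
$\Pi_j$ for the conversation on link $j$, and $C_j<\infty$ for its expected
length. The total communication is $\sum_jC_j$. In a deterministic protocol,
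the inputs consistent with a partial transcript form a product set, whose
$j$th factor depends only on the bits sent on link $j$. We call this the
\emph{rectangle property}.

For a function $G$ of $X=(X_1,\dots,X_k)$, define
\[
g_j(x_j)=\E[G\mid X_j=x_j]-\E G,\qquad
G^\circ=G-\E G-\sum_jg_j(x_j).
\]
We call $G^\circ$ the \emph{interaction part} of $G$. It satisfies
$\E[G^\circ\mid X_j]=0$ for every $j$, and
$\Var\,G=\Var\,G^\circ+\sum_j\Var\,g_j$.

\subsection{Concentration of measure}

A random vector $U$ is \emph{$L$-sub-Gaussian} if
$\E e^{\ip\theta U}\le e^{L^2|\theta|^2/2}$ for every $\theta$. Such a vector
has mean zero and $\|\Cov\,U\|\le L^2$. By Jensen's inequality, its conditional
expectations are $L$-sub-Gaussian as well.

\begin{fact}\label{fact:mean}
If $U$ is $1$-sub-Gaussian and $H$ is any random variable, then
$\E\big|\E[U\mid H]\big|^2\le2I(H;U)$.
\end{fact}

\begin{proof}
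Let $\mu$ be the law of $U$, let $\nu$ be its law given a value of $H$, and let
$\theta$ be the mean of $\nu$. The variational formula for relative entropy
gives
$|\theta|^2\le D(\nu\|\mu)+\ln\E_\mu e^{\ip\theta U}\le D(\nu\|\mu)+|\theta|^2/2$.
Now average over $H$.
\end{proof}

\begin{fact}[Gaussian concentration; see~\cite{Ledoux}]\label{fact:gauss}
If $N$ is a standard Gaussian vector and $\varphi$ is an $L$-Lipschitz map
between Euclidean spaces, then $\varphi(N)-\E\varphi(N)$ is $L$-sub-Gaussian.
\end{fact}

On the cube, let $\partial_i\varphi(x)$ be half the difference between the
values of $\varphi$ at $x_i=1$ and at $x_i=-1$.

\begin{fact}[Concentration on the cube~\cite{BG}]\label{fact:cube}
If $\varphi:\{-1,1\}^n\to\R$ satisfies $\sum_i(\partial_i\varphi(x))^2\le L^2$
for every $x$, then $\varphi-\E\varphi$ is $L$-sub-Gaussian under the uniform
distribution.
\end{fact}

We also need to know what conditioning on its endpoint does to a Brownian
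motion.

\begin{fact}[F\"ollmer's drift~\cite{Follmer,Lehec}]\label{fact:follmer}
Let $(B_s)_{0\le s\le1}$ be a standard Brownian motion in $\R^N$, and let
$\mathcal E$ be an event of positive probability determined by $B_1$. Put
\[
u_s=\frac{\E[B_1\mid B_s,\mathcal E]-B_s}{1-s}.
\]
Conditioned on $\mathcal E$, the integral $\int_0^1|u_s|^2ds$ has finite
expectation, and $B_s-\int_0^su_r\,dr$ is a standard Brownian motion in the
filtration of $B$.
\end{fact}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_k$ be independent standard Gaussian vectors of any dimensions.
Let $G$ be a function whose gradient is $M$-Lipschitz. Suppose that, for each
$j$ and each fixed $x_j$, the map $x_{-j}\mapsto\nabla_jG(x)$ is
$L_j$-Lipschitz. Let $F=G^\circ(X)$ and $\sigma^2=\Var\,F>0$. Given any protocol,
put
\[
\Lambda=\sum_{j=1}^kL_j^2C_j .
\]
\begin{enumerate}
\item[(a)] We have $\|\E[F\mid\Pi]\|_2\le7\sqrt\Lambda$.
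\item[(b)] On an extension of the probability space, there is a standard
Gaussian variable $Z$, independent of $\Pi$, such that
$\|F-\sigma Z\|_2\le7\sqrt\Lambda+2M$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:informal} is the case $k=2$, with $L_1,L_2,M\le1$ and
$C_1=C_2=C$.

The dependence on $\Lambda$ is optimal. Take $G=\sum_{i<j}\ip{X_i}{X_j}$, for
which $L_j^2=k-1$, and let every player send the signs of its first $m$
coordinates. Then $\Lambda=k(k-1)m$ and
$\|\E[F\mid\Pi]\|_2^2=2\Lambda/\pi^2$.

\begin{corollary}\label{cor:predicate}
In the setting of Theorem~\ref{thm:main}, let $\eta=(7\sqrt\Lambda+2M)/\sigma$.
Let $T\subseteq\R$ be a union of $m$ intervals, of standard Gaussian measure
$p$. The protocol decides whether $F/\sigma\in T$ with probability at most
$\max(p,1-p)+3(m\eta)^{2/3}$.
\end{corollary}

\begin{proof}
The output is independent of $Z$, so it decides whether $Z\in T$ with
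probability at most $\max(p,1-p)$. If exactly one of $F/\sigma$ and $Z$ lies in
$T$, then either $|F/\sigma-Z|>t$, or $Z$ is within $t$ of one of at most $2m$
endpoints. This has probability at most $\eta^2/t^2+2mt$. Take
$t=(\eta^2/m)^{1/3}$.
\end{proof}

\subsection{Proof outline}

The following lemma contains everything that we need to know about protocols.
In it, $W_j$ should be thought of as the part of player $j$'s input that has
been revealed to an observer. The protocol itself does not see $W_j$.

\begin{lemma}\label{lem:key}
Let $(W_j,X_j)$, $1\le j\le k$, be independent pairs, and put
$W=(W_1,\dots,W_k)$. For each $j$, let $U_j$ be a function of $(W_j,X_j)$ and
let $V_j$ be a function of $W$, with values in the same Euclidean space. Suppose
that, conditioned on any value of $W_j$, the vector $U_j$ is $1$-sub-Gaussian and
$V_j$ is $\ell_j$-sub-Gaussian. Then every protocol run on $X_1,\dots,X_k$
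satisfies
\[
\Big\|\E\Big[\sum_j\ip{U_j}{V_j}\;\Big|\;W,\Pi\Big]\Big\|_2^2
\le16\sum_j\ell_j^2C_j .
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:step}. First we deduce the theorem from
it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $F=G^\circ$ as a function on the input space. Subtracting the $g_j$ does
not change the constants $L_j$. Each $\nabla g_j$ is $M$-Lipschitz, so
$\nabla F$ is $2M$-Lipschitz. Differentiating $\E[F\mid X_j]=0$ gives
$\E[\nabla_jF\mid X_j]=0$.

Let $B=(B^1,\dots,B^k)$ be a standard Brownian motion with $B_1=X$, independent
of the coins. Put $a_s=\E[\nabla F(X)\mid B_s]$ and $q_s=\E|a_s|^2$. It\^o's
formula for the martingale $\E[F\mid B_s]$, and It\^o's isometry, give
\[
F=\int_0^1\ip{a_s}{dB_s},\qquad \sigma^2=\int_0^1q_s\,ds .
\]
As a function of $B_s$, the vector $a_s$ is an average of translates of
$\nabla F$. It therefore inherits the Lipschitz bounds on $\nabla F$.

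Now condition on $\Pi$. Once the coins are fixed, there are countably many
transcripts, each an event determined by $X$. Define
\[
u_s=\frac{\E[X\mid B_s,\Pi]-B_s}{1-s},\qquad
\tilde B_s=B_s-\int_0^su_r\,dr .
\]
By Fact~\ref{fact:follmer}, $\tilde B$ is a standard Brownian motion given $\Pi$.
Stochastic integrals are unchanged by an absolutely continuous change of
measure, so
\begin{equation}\label{eq:split}
F=\int_0^1\ip{a_s}{d\tilde B_s}+D,\qquad\text{where }
D=\int_0^1\ip{a_s}{u_s}\,ds .
\end{equation}

\emph{The drift term.} Fix $0<s<1$. We apply Lemma~\ref{lem:key} with
\[
W_j=B^j_s,\qquad U_j=\frac{X_j-B^j_s}{\sqrt{1-s}},\qquad V_j=a^j_s ,
\]
where $a_s^j$ is the $j$th block of $a_s$. Given $W_j$, the vector $U_j$ is
standard Gaussian. The vector $V_j$ has conditional mean
$\E[\nabla_jF\mid B_s^j]=0$, and it is an $L_j$-Lipschitz function of the
Gaussian vector $B_s^{-j}$, whose covariance is $sI$. By Fact~\ref{fact:gauss},
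we may take $\ell_j=L_j\sqrt s$. Since
\[
\ip{a_s}{u_s}=\frac1{\sqrt{1-s}}\;\E\Big[\sum_j\ip{U_j}{V_j}\;\Big|\;W,\Pi\Big],
\]
Minkowski's inequality yields
\begin{equation}\label{eq:drift}
\|D\|_2\le4\sqrt\Lambda\int_0^1\sqrt{\frac s{1-s}}\,ds
=2\pi\sqrt\Lambda\le7\sqrt\Lambda .
\end{equation}
The stochastic integral in~\eqref{eq:split} is square-integrable and has mean
zero given $\Pi$. Hence $\E[F\mid\Pi]=\E[D\mid\Pi]$, and~(a) follows.

\emph{The martingale term.} Let $e_s=a_s/|a_s|$, using a fixed unit vector when
$a_s=0$, and define
\[
Z=\frac1\sigma\int_0^1\sqrt{q_s}\,\ip{e_s}{d\tilde B_s}.
\]
By L\'evy's characterization, $\int\ip{e_s}{d\tilde B_s}$ is a one-dimensional
Brownian motion given $\Pi$. The function $q_s$ is deterministic and integrates
to $\sigma^2$. So $Z$ is standard Gaussian given $\Pi$, and is therefore
independent of $\Pi$. Applying It\^o's isometry given $\Pi$ and then averaging,
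\[
\|F-D-\sigma Z\|_2^2=\int_0^1\E\big(|a_s|-\sqrt{q_s}\big)^2ds .
\]
Put $m_s=\E|a_s|\le\sqrt{q_s}$. The integrand is
\[
2\sqrt{q_s}\,(\sqrt{q_s}-m_s)\le2(q_s-m_s^2)=2\Var|a_s|\le2s(2M)^2,
\]
where the last step is Fact~\ref{fact:gauss} for the $2M$-Lipschitz function
$|a_s|$ of $B_s$. Thus $\|F-D-\sigma Z\|_2\le2M$. Together
with~\eqref{eq:drift}, this proves~(b).
\end{proof}

\subsection{The main step}\label{sec:step}

We begin with two players. The next lemma assumes nothing about the dependence
among the coordinates of $U$, or among those of $V$.

\begin{lemma}[Inner products of sub-Gaussian vectors]\label{lem:ip}
Let Alice and Bob have independent inputs $X$ and $Y$, and let $U=U(X)$ and
$V=V(Y)$ be $1$-sub-Gaussian vectors in $\R^d$. If $\Pi$ is the transcript of a
deterministic protocol of expected length $C$, then
\[
\big\|\E[\ip UV\mid\Pi,Y]\big\|_2^2=\E\,\ip{\E[U\mid\Pi]}{V}^2\le16\,C .
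\]
\end{lemma}

\begin{proof}
The equality holds because $X$ and $Y$ are independent given $\Pi$. To prove the
inequality we insert extra, real-valued messages into the protocol.

\emph{The extended protocol.} Let $H_t$ be the history after $t$ steps. Write
$\hat u_t=\E[U\mid H_t]$ and $\hat v_t=\E[V\mid H_t]$. Call Alice \emph{clean} if
$\|\Cov(U\mid H_t)\|\le3$, and define the same term for Bob using $V$. Step $t+1$
is as follows.
\begin{itemize}
\item If Alice is not clean, let $\lambda>3$ be the top eigenvalue of
$\Cov(U\mid H_t)$, and let $e$ be a corresponding unit eigenvector, chosen
measurably. She sends $\xi+N$, where $\xi=\ip e{U-\hat u_t}/\sqrt\lambda$ and $N$
is a fresh standard Gaussian.
\item Otherwise, if Bob is not clean, he does the same with $V$.
\item If both are clean, the next bit of the original protocol is sent. If that
protocol has ended, nothing is sent.
\end{itemize}
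We call steps of the first two kinds \emph{cleaning steps}.

The inputs remain independent given $H_t$, and a message changes the conditional
law of the speaker's input only. Both players start clean. By induction, at most
one player is unclean at any time, and that player speaks next. Therefore
\begin{equation}\label{eq:clean}
\text{at every step, the player who is not speaking is clean.}
\end{equation}

\emph{Cleaning pays for itself.} Let $K_t$ be the expected number of cleaning
steps among the first $t$ steps, and put $Q_t=\E|\hat u_t|^2+\E|\hat v_t|^2$.
Consider a cleaning step of Alice, and condition on the history before it. Then
$\xi$ has mean $0$ and variance $1$. The message $\xi+N$ has variance $2$, so it
carries at most $\frac12\ln2$ nats about the inputs. Also
\[
\Var\,\E[\xi\mid\xi+N]\ge\frac{\Cov(\xi,\xi+N)^2}{\Var(\xi+N)}=\frac12,
\]
so the step changes $\hat u$ by at least $\lambda/2>3/2$ in mean square. The same
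holds for Bob. Martingale increments are orthogonal, and hence
$Q_t\ge\frac32K_t$.

Each original bit carries at most $\ln2$ nats. By Fact~\ref{fact:mean}, the
independence of $X$ and $Y$, and the chain rule,
\[
Q_t\le2I(H_t;X)+2I(H_t;Y)\le2I(H_t;X,Y)\le(2\ln2)\,C+(\ln2)K_t
\le(2\ln2)\,C+\tfrac{2\ln2}3\,Q_t .
\]
Since $Q_t$ is finite, rearranging gives
\begin{equation}\label{eq:Q}
Q_t\le\tfrac83\,C\qquad\text{for every }t .
\end{equation}
In particular $K_t$ is bounded. So almost surely there are only finitely many
cleaning steps, and the original protocol is run to its end.

\emph{Summation by parts.} Write $\Delta\hat u_r=\hat u_r-\hat u_{r-1}$, and
similarly for $\hat v$. At most one of $\Delta\hat u_r$ and $\Delta\hat v_r$ is
nonzero, and $\hat u_0=\hat v_0=0$. Define
\[
S_A=\sum_{r\le t}\ip{\Delta\hat u_r}{V-\hat v_{r-1}},\qquad
S_B=\sum_{r\le t}\ip{U-\hat u_{r-1}}{\Delta\hat v_r}.
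\]
Then
\[
\ip{\hat u_t}V-S_A
=\sum_{r'<r\le t}\ip{\Delta\hat u_r}{\Delta\hat v_{r'}}
=\sum_{r'\le t}\ip{\hat u_t-\hat u_{r'-1}}{\Delta\hat v_{r'}}
=\E[S_B\mid H_t].
\]

The $r$th term of $S_A$ vanishes unless Alice speaks at step $r$. If she does,
her message is independent of $Y$ given $H_{r-1}$. So this term has mean zero
given $(Y,H_{r-1})$, while all earlier terms are determined by $(Y,H_{r-1})$.
The terms of $S_A$ are therefore orthogonal. By~\eqref{eq:clean},
\[
\E S_A^2=\sum_{r\le t}\E\,\ip{\Delta\hat u_r}{\Cov(V\mid H_{r-1})\,\Delta\hat u_r}
\le3\sum_{r\le t}\E|\Delta\hat u_r|^2=3\,\E|\hat u_t|^2 .
\]
Symmetrically, $\E S_B^2\le3\,\E|\hat v_t|^2$. Using~\eqref{eq:Q},
\[
\E\,\ip{\hat u_t}V^2\le2\E S_A^2+2\E S_B^2\le6Q_t\le16\,C .
\]
Finally, $\ip{\hat u_t}V=\E[\ip UV\mid H_t,Y]$ converges in $L^2$ as
$t\to\infty$. The infinite history determines $\Pi$, so $\E[\ip UV\mid\Pi,Y]$ is
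a conditional expectation of the limit and obeys the same bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The claimed bound is linear in the $C_j$, so we may fix the coins. Let
$\Pi^{\le t}$ be the first $t$ bits sent, over all links, and put
\[
D_j(t)=\E\big[\ip{U_j}{V_j}\;\big|\;W,\Pi^{\le t}\big]
=\ip{\E[U_j\mid W,\Pi^{\le t}]}{V_j}.
\]
These are $L^2$-bounded martingales in a common filtration, and they start at
$0$. The inputs are independent given $W$. By the rectangle property, $D_j$ can
therefore change only at a step where player $j$ speaks. Two different
martingales never change at the same step, so their limits $D_1,\dots,D_k$ are
orthogonal. The quantity to be bounded is thus $\sum_j\E D_j^2$.

Fix $j$. The rectangle property also gives
$D_j=\ip{\E[U_j\mid W_j,\Pi_j]}{V_j}$. Condition on $W_j$. Let player $j$ be
Alice, with input $X_j$. Let Bob hold $(W_{-j},X_{-j})$ and simulate the
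coordinator and all the other players. Their inputs are independent, $U_j$ is
known to Alice, $V_j$ is known to Bob, and $\Pi_j$ is the transcript of a
two-party protocol between them. If $\ell_j=0$ then $D_j=0$. Otherwise
Lemma~\ref{lem:ip}, applied to $U_j$ and $V_j/\ell_j$, gives
\[
\E[D_j^2\mid W_j]\le16\,\ell_j^2\;\E\big[\text{length of }\Pi_j\mid W_j\big].
\]
Averaging over $W_j$ and summing over $j$ completes the proof.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Put $G(X)=\Phi(S)$. The map $X\mapsto S$ is $1$-Lipschitz and
$\nabla_jG=\nabla\Phi(S)/\sqrt k$. So we may take $M=1$ and $L_j=1/\sqrt k$.

Let $\Phi_m$ be the degree-$m$ part of the Hermite expansion of $\Phi$. The
vectors $S$ and $X_j$ have correlation $1/\sqrt k$, so
$\Var\,g_j=\sum_{m\ge1}k^{-m}\|\Phi_m\|_2^2$. Consequently
\[
\sigma^2=\Var\,G^\circ=\sum_{m\ge2}(1-k^{1-m})\|\Phi_m\|_2^2\in[v/2,v],
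\qquad \Var\,g_j\le\frac{\Var\,\Phi(S)}k .
\]
If $\sigma<64$, the claimed lower bound is vacuous for suitable $c$ and $K$. We
therefore assume $\sigma\ge64$.

Consider a protocol with total communication $C$ whose output $\hat G$ is within
$\sqrt v/20\le\sigma/10$ of $G$ with probability $2/3$. Extend it as follows.
Each player rounds $g_j(X_j)$ randomly, without bias, to a neighboring multiple
$\hat g_j$ of $\sigma/(50\sqrt k)$, and sends the result. With a prefix-free code
for the integers, this costs each player $b=O(\log(2+\Var\,\Phi(S)/v))$ bits in
expectation. The total rounding error has variance at most $\sigma^2/10^4$, so
it exceeds $\sigma/10$ in absolute value with probability at most $1/100$.

The estimate $\hat F=\hat G-\E G-\sum_j\hat g_j$ is determined by the extended
transcript. It is within $\sigma/5$ of $F=G^\circ$ with probability at least
$2/3-1/100$. Let $Z$ be given by Theorem~\ref{thm:main} for the extended
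protocol. Since $Z$ is independent of $\hat F$,
\[
\Pr\big[|\hat F-\sigma Z|\le0.3\,\sigma\big]\le0.6/\sqrt{2\pi}<1/4 .
\]
Hence $|F-\sigma Z|>\sigma/10$ with probability more than $0.4$, which gives
$\|F-\sigma Z\|_2\ge\sigma/16$. The theorem now says that
$7\sqrt{C/k+b}+2\ge\sigma/16$. As $\sigma\ge64$ and $\sigma^2\ge v/2$, the lower
bound follows.

For the upper bound, partition $\R$ into intervals of length
$\delta=\sqrt v\big/\big(40\,(\E|\nabla\Phi(S)|^2)^{1/2}\big)$. Each player sends
the interval containing each of its coordinates, using $O(\log(2+1/\delta))$
expected bits per coordinate. The coordinator outputs $\E[G\mid\Pi]$. Given
$\Pi$, the coordinates are independent and log-concave, each on an interval of
length $\delta$. Such a law satisfies the Poincar\'e inequality with constant
$\delta^2/\pi^2$~\cite{PW}, and this inequality tensorizes. The mean squared
error is therefore at most
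$\delta^2\,\E|\nabla\Phi(S)|^2/\pi^2\le v/1600$. Chebyshev's inequality finishes
the proof.
\end{proof}

For Corollary~\ref{cor:spectral} we use the following central limit
theorem~\cite{LP}. If $\varphi$ is bounded with bounded derivative, and $A$ is
drawn from the Gaussian orthogonal ensemble normalized as above, then
$\tr\,\varphi(A)-\E\,\tr\,\varphi(A)$ converges in distribution to a centered
Gaussian of variance
\[
\mathcal V[\varphi]=\frac1{2\pi^2}\int_{-2}^2\!\int_{-2}^2
\Big(\frac{\varphi(\lambda)-\varphi(\mu)}{\lambda-\mu}\Big)^2
\frac{4-\lambda\mu}{\sqrt{4-\lambda^2}\sqrt{4-\mu^2}}\,d\lambda\,d\mu .
\]
This variance is positive unless $\varphi$ is constant on $[-2,2]$.

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Give the symmetric matrices the Frobenius inner product, so that
$d=n(n+1)/2$. Then $A_j=\sqrt{2/n}\,X_j$ with $X_j$ standard Gaussian, and
$A=\sqrt{2/n}\,S$.

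At a diagonal matrix with entries $\lambda_i$, the second derivative of $\tr\,h$
in the direction $E$ is
\[
\sum_{i,i'}\frac{h'(\lambda_i)-h'(\lambda_{i'})}{\lambda_i-\lambda_{i'}}\,E_{ii'}^2,
\]
where the quotient is read as $h''(\lambda_i)$ when the eigenvalues
coincide~\cite{Bhatia}. Its absolute value is at most $\kappa|E|^2$, where
$\kappa=\sup|h''|$. By orthogonal invariance, the function
$\Phi(S)=\frac n{2\kappa}\,\tr\,h(A)$ has a $1$-Lipschitz gradient. By the
Gaussian Poincar\'e inequality,
\[
v(\Phi)\le\Var\,\Phi(S)\le\E|\nabla\Phi(S)|^2
=\frac n{2\kappa^2}\,\E\,\tr\,h'(A)^2=O_h(n^2).
\]

It remains to show that $v(\Phi)=\Omega_h(n^2)$. By orthogonal invariance,
$\E h'(A)=\beta_nI$ for some $|\beta_n|\le\sup|h'|$. The best affine
approximation to $\tr\,h(A)$ is therefore $\beta_n\tr A$ plus a constant.
Suppose that $\Var(\tr\,h(A)-\beta_n\tr A)\to0$ along a subsequence. We may
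assume that $\beta_n\to\beta$ along it.

Let $\psi$ be a smooth, compactly supported function with
$\psi(\lambda)=\lambda$ on $[-3,3]$. Then $\tr\,\psi(A)=\tr A$ with probability
$1-o(1)$, and $\Var\,\tr A=2$. So, along the subsequence,
$\tr\,(h-\beta\psi)(A)$ differs from a deterministic sequence by a quantity
tending to $0$ in probability. But $h$ is not affine on $[-2,2]$, so
$\mathcal V[h-\beta\psi]>0$. This contradicts the central limit theorem above.

Thus $v(\Phi)=\Theta_h(n^2)$. Choose $c_h$ so small that
$\frac n{2\kappa}c_h\le\sqrt{v(\Phi)}/20$ for all large $n$.
Corollary~\ref{cor:sum} gives the lower bound. The upper bound follows from the
protocol in its proof, with $\delta$ reduced by a constant factor depending on
$h$.
\end{proof}

\section{A combinatorial version}\label{sec:cube}

Now let each $X_j$ be uniform on a Boolean cube. Every real function $F$ of the
inputs has discrete derivatives $\partial_iF$, one for each coordinate $i$, and
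total influence $\Inf(F)=\sum_i\E(\partial_iF)^2$. Let $L_j$ be the maximum over
$x$ of the operator norm of the matrix $(\partial_i\partial_{i'}F(x))$, where $i$
ranges over the coordinates of player $j$ and $i'$ over those of the other
players. Write $\ln_+t=\max(\ln t,0)$.

\begin{theorem}\label{thm:cube}
Suppose that $\E[F\mid X_j]=0$ for every $j$. Every protocol with
$\Lambda=\sum_jL_j^2C_j>0$ satisfies
\[
\|\E[F\mid\Pi]\|_2\le4\sqrt\Lambda\,\Big(2+\ln_+\frac{\Inf(F)}{16\Lambda}\Big).
\]
\end{theorem}

In particular, a protocol that estimates $F$ with mean squared error at most
half its variance $\sigma^2$ has
\[
\Lambda=\Omega\Big(\frac{\sigma^2}{\log^2(2+\Inf(F)/\sigma^2)}\Big).
\]
If $F$ is a polynomial of bounded degree, then $\Inf(F)=O(\sigma^2)$ and the
logarithm is a constant.

\begin{proof}
We reveal whole coordinates in place of Brownian increments. Fix $0<t<1$, and
let $R$ contain each coordinate independently with probability $t$. Let $W_j$
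specify which of player $j$'s coordinates lie in $R$, together with their values.
Let $U_j$ be $X_j$ with those coordinates replaced by $0$. Let $\nabla_jF$ be the
vector of derivatives in player $j$'s coordinates, and put
$V_j=\E[\nabla_jF\mid W]$. Define
\[
T_t=\sum_j\ip{U_j}{V_j}=\sum_{i\notin R}X^{(i)}\,\E[\partial_iF\mid W],
\]
where $X^{(i)}$ denotes coordinate $i$ of the joint input.

If $F$ were a parity of $m\ge1$ coordinates, we would have
$\E[T_t\mid X]=m(1-t)t^{m-1}F$. Since $T_t$ is linear in $F$ and $\E F=0$, the
Fourier expansion gives
\begin{equation}\label{eq:cube}
F=\int_0^1\E[T_t\mid X]\,\frac{dt}{1-t}.
\end{equation}

We bound $\|\E[T_t\mid\Pi]\|_2$ in two ways. For the first, fix $x_j$ and a unit
vector $\theta$. As a function of $x_{-j}$, the quantity $\ip\theta{\nabla_jF}$
has mean zero, and its discrete gradient has norm at most $L_j$ everywhere. By
Fact~\ref{fact:cube}, $\nabla_jF$ is $L_j$-sub-Gaussian given $X_j$. By Jensen's
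inequality, $V_j$ is $L_j$-sub-Gaussian given $W_j$. Also, $U_j$ is
$1$-sub-Gaussian given $W_j$. Lemma~\ref{lem:key} therefore gives
$\|\E[T_t\mid\Pi]\|_2\le\Delta$, where $\Delta=4\sqrt\Lambda$.

For the second bound, the coordinates outside $R$ are independent uniform signs
given $W$. Hence
\[
\E T_t^2=\E\sum_{i\notin R}\E[\partial_iF\mid W]^2\le(1-t)\,\Inf(F).
\]
Condition~\eqref{eq:cube} on $\Pi$ and substitute $w=1-t$. This gives
\[
\|\E[F\mid\Pi]\|_2\le\int_0^1\min\Big(\Delta,\sqrt{w\,\Inf(F)}\Big)\frac{dw}w
\le\Delta\Big(2+\ln_+\frac{\Inf(F)}{\Delta^2}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Abelson} H.~Abelson. Lower bounds on information transfer in
distributed computations. \emph{J. ACM}, 27(2), 1980.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}, Section V.3. Springer, 1997.

\bibitem{BDHLM} M.~Blanc, P.~Dwivedi, M.~R.~D.~Hansen, N.~Limaye, and
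M.~Mahajan. Tight lower bounds for algebraic communication and applications.
arXiv:2609.17082, 2026.

\bibitem{BG} S.~Bobkov and F.~G\"otze. Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.}, 163(1), 1999.

\bibitem{BCRVW} J.~Brody, A.~Chakrabarti, O.~Regev, T.~Vidick, and R.~de~Wolf.
Better Gap-Hamming lower bounds via better round elimination. In \emph{RANDOM},
2010.

\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the
communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.}, 41(5),
2012.

\bibitem{Chatterjee} S.~Chatterjee. Fluctuations of eigenvalues and second order
Poincar\'e inequalities. \emph{Probab. Theory Related Fields}, 143, 2009.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer, and A.~Zhai. The CLT in high dimensions:
quantitative bounds via martingale embedding. \emph{Ann. Probab.}, 48(5), 2020.

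\bibitem{EKMWZ} H.~Esfandiari, P.~Kacham, V.~Mirrokni, D.~P.~Woodruff, and
P.~Zhong. Optimal communication for classic functions in the coordinator model
and beyond. arXiv:2403.20307, 2024.

\bibitem{Follmer} H.~F\"ollmer. An entropy approach to the time reversal of
diffusion processes. In \emph{Stochastic Differential Systems}, Springer, 1985.

\bibitem{GSTW} U.~Girish, M.~Sinha, A.~Tal, and K.~Wu. Fourier growth of
communication protocols for XOR functions. In \emph{FOCS}, 2023.
arXiv:2307.13926.

\bibitem{GPW} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication
lifting for BPP. \emph{SIAM J. Comput.}, 49(4), 2020.

\bibitem{HLPS} U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz. Communication
complexity of estimating correlations. In \emph{STOC}, 2019. arXiv:1901.09100.

\bibitem{IW} P.~Indyk and D.~Woodruff. Tight lower bounds for the distinct
elements problem. In \emph{FOCS}, 2003.

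\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS,
2001.

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional
inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49(3), 2013.

\bibitem{LP} A.~Lytova and L.~Pastur. Central limit theorem for linear
eigenvalue statistics of random matrices with independent entries.
\emph{Ann. Probab.}, 37(5), 2009.

\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger. An optimal Poincar\'e inequality
for convex domains. \emph{Arch. Rational Mech. Anal.}, 5, 1960.

\bibitem{RY} A.~Rao and A.~Yehudayoff. Anticoncentration and the exact
Gap-Hamming problem. \emph{SIAM J. Discrete Math.}, 36(2), 2022.

\bibitem{SY} P.~Sawettamalya and H.~Yu. Gap-majority lemmas in communication
complexity. arXiv:2607.07396, 2026.

\bibitem{Sherstov} A.~A.~Sherstov. The communication complexity of Gap Hamming
Distance. \emph{Theory of Computing}, 8, 2012.

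\bibitem{Vidick} T.~Vidick. A concentration inequality for the overlap of a
vector on a large set, with application to the communication complexity of the
Gap-Hamming-Distance problem. \emph{Chicago J. Theoret. Comput. Sci.}, 2012.

\bibitem{WZ} D.~P.~Woodruff and Q.~Zhang. Tight bounds for distributed
functional monitoring. In \emph{STOC}, 2012.

\bibitem{Yang} L.~F.~Yang. Near-optimal bounds for sketching the Schatten norms.
arXiv:2608.22247, 2026.

\end{thebibliography}

\end{document}
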